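\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\begin{center}
\LARGE\textbf{Metastability of population processes with small and frequent mutations at evolutionary branching points}\\[3mm]
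\large Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} In this article we determine how long evolutionary branching takes when genetic drift opposes it. We consider a \textsc{Moran} model with $K$ individuals, frequency-dependent selection, mutation rate $\theta_K$ and mutation size $\sigma_K$, started at a branching point of adaptive dynamics. Mutations are not rare: $K\theta_K$ has a positive, possibly infinite, limit. Put $\e_K=K\sigma_K\sqrt{\theta_K}$. If $1/K\ll\e_K\le(\log K)^{-20}$, the population splits into two narrow clusters at macroscopic distance, but only after a time $\exp((I+o(1))/\e_K)$. Divided by its mean, this time is asymptotically exponential. The constant $I$ is explicit and does not depend on the strength of disruptive selection. If $\e_K\ll1/K$, the population drifts away from the branching point without branching. For $\theta_K=1$, this second regime contains the mutation sizes for which \textsc{Champagnat} and \textsc{Hass} derived the canonical equation. The proof rests on a two-spine change of measure and on a comparison of principal eigenvalues of \textsc{Wright-Fisher} diffusions.

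\section{Introduction}

The theory of adaptive dynamics makes two predictions about an asexual population structured by a quantitative trait. First, the dominant trait climbs the fitness gradient according to the \emph{canonical equation} \cite{DL}. Second, if it reaches a point where the gradient vanishes and selection is disruptive, the population splits into two diverging clusters \cite{Metz,Geritz}. This \emph{evolutionary branching} is the theory's explanation of how diversity appears.

\textsc{Champagnat} and \textsc{M\'el\'eard} \cite{CM} derived both predictions from an individual-based model (IBM). They first let the population size $K$ tend to infinity with rare mutations, and only then let the mutation size $\sigma$ tend to zero; see also \cite{CJM} and the recent account \cite{BK}. For the canonical equation, the limits have since been taken simultaneously. This was done with rare mutations in \cite{BBC}, and with frequent mutations by \textsc{Champagnat} and \textsc{Hass} \cite{CH}, for mutation sizes below $K^{-2}$. These two results describe the directional phase, and leave open what becomes of the population once the gradient vanishes. The \textsc{Hamilton-Jacobi} limits of \cite{CMMT} concern much larger mutations.

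For branching, the order of the limits matters. Two traits on either side of a branching point can coexist, but the force that protects them is quadratic in their distance, so genetic drift easily removes one of them. Long delays were observed in simulations by \textsc{Claessen} et al.\ \cite{Claessen}. \textsc{Sagitov} et al.\ \cite{Sagitov} found that the waiting time is very sensitive to $K$ and $\sigma$, and \textsc{Boettiger} \cite{Boettiger} pointed to the survival of the young dimorphism as the limiting step. The closest work is that of \textsc{Wakano} and \textsc{Iwasa} \cite{WI}. From approximate equations for the trait variance, they distinguish \emph{deterministic} branching from \emph{stochastic} branching, which has to wait for a fluctuation. The relevant parameter is $K^2\theta\sigma^2$, where $\theta$ is the mutation rate. These studies of the waiting time rely on simulations or on approximations.

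The aim of this article is to solve the stochastic branching problem for the IBM itself. We prove that branching is a metastable transition, we compute the exact exponential rate of its waiting time, and we identify the limit law of that time. We also show that there is a mutation size below which branching loses the race against the random motion of the whole population. For frequent mutations this size is $K^{-2}$.

Several of our tools are classical. The many-to-two formula is in the spirit of \cite{HR}. Selection is removed by the potential transformation familiar for \textsc{Fleming-Viot} processes \cite{EK}. The constant $I$ is a distance of \textsc{Agmon} type \cite{Agmon}, built from an eigenvalue studied by \textsc{Robertson} \cite{Robertson} for heterozygote advantage. The exponential law is obtained as in the pathwise approach to metastability \cite{CGOV}. The main new point is that no configuration of the population, with any number of types, keeps two lineages alive more cheaply than a symmetric pair does.

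The paper is organised as follows. Section \ref{s:model} presents the model, the theorem and the idea of its proof. Section \ref{s:spec} contains the spectral estimates. In Section \ref{s:lower} we bound from below the lifetime of a monomorphic population. In Section \ref{s:create} we create a dimorphism at the matching cost, and in Section \ref{s:growth} we follow it up to the macroscopic scale. Section \ref{s:end} concludes the proof.

\section{A trait structured IBM with frequency-dependent selection}\label{s:model}

\subsection{Parameters and assumptions of the model}

The population consists of $K$ individuals with traits $x_1(t),\dots,x_K(t)\in\R$. Its state is $\nu_t=\frac1K\sum_i\delta_{x_i(t)}$. The parameters are the following.
\begin{itemize}
\item $A(y,x)$ is the payoff of trait $y$ against trait $x$. The relative fitness of $y$ in a population $\nu$ is
\[
f(y,\nu)=\frac{\int A(y,x)\,\nu(\mathrm dx)}{\iint A(x',x)\,\nu(\mathrm dx')\nu(\mathrm dx)}-1 .
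\]
We write $f_j=f(x_j,\nu)$, so that $\sum_jf_j=0$.
\item $\theta_K$ is the mutation rate, $\sigma_K$ the mutation size and $m$ the law of the scaled mutation step.
\end{itemize}
For each ordered pair $(j,i)$, an \emph{arrow} $j\to i$ occurs at rate $(1+f_j)/K$. Individual $i$ is then replaced by an offspring of $j$; arrows $i\to i$ have no effect. Moreover each $x_i$ jumps to $x_i+\sigma_Kh$ at rate $\theta_K$, with $h$ of law $m$. The arrows define the genealogy.

The invasion fitness is $\Fit(y,x)=f(y,\delta_x)$ and the fitness gradient is $g(x)=\partial_1\Fit(x,x)$. We set
\[
a=\partial_{11}\Fit(0,0),\qquad c=-\partial_{12}\Fit(0,0),\qquad\text{so that}\quad g'(0)=a-c .
\]

\noindent\textbf{Assumptions (A).}
\begin{itemize}
\item[\textbf{(A1)}] $A$ is of class $C^3$ and lies between two positive constants.
\item[\textbf{(A2)}] $m$ has an even density, compact support and variance $1$. Moreover $\theta_K\le1$ and $\vartheta_K:=K\theta_K\to\vartheta\in(0,\infty]$.
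\item[\textbf{(A3)}] The trait $0$ is a branching point: $g(0)=0$ and $0<a<c$.
\end{itemize}
Assumption (A3) is the branching criterion $\partial_{22}\Fit>\partial_{11}\Fit>0$ of \cite{Metz,CM}. In \cite{CH} the resampling rate depends only on the two individuals involved. The invasion fitness is then antisymmetric, so $c=0$ and there are no branching points. This is why the rate depends here on the whole population.

We denote by $z$ and $V$ the mean and the variance of $\nu$, and by $x^-\le x^+$ the extreme points of its support. Its \emph{diameter} is $D=x^+-x^-$ and its \emph{radius} is $R=\max(|x^-|,|x^+|)$. A subscript $t$ refers to $\nu_t$. For small $r$ and $R\le r$, \textsc{Taylor}'s formula gives
\begin{align}
\partial_yf(y,\nu)&=g(z)+a(y-z)+O(RD), &&y\in[x^-,x^+],\label{taylor1}\\
\partial_yf(y,\nu)&=ay-cz+O(r^2),\quad f(y,\nu)=O(r^2), &&|y|\le r.\label{taylor2}
\end{align}
The letters $C$ and $\kappa$ denote large and small positive constants, independent of $K$.

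\subsection{Main result}

For $\gamma\ge0$, let
\begin{equation}\label{lambda}
\lambda(\gamma)=\inf_{\psi\in C_c^\infty(-1,1)}\frac{\int_{-1}^1\psi'(u)^2e^{-\gamma u^2/2}\dd u}{\int_{-1}^1\psi(u)^2e^{-\gamma u^2/2}(1-u^2)^{-1}\dd u}.
\end{equation}
For $p\in\R$, let
\[
H_\vartheta(p)=2\vartheta\int\Big(\cosh\frac{ph}{\sqrt\vartheta}-1\Big)m(\mathrm dh)\quad(\vartheta<\infty),\qquad H_\infty(p)=p^2 .
\]
We write $H=H_\vartheta$, and $H^{-1}$ for its inverse on $\R_+$. Define
\[
\e=\e_K=K\sigma_K\sqrt{\theta_K},\qquad I=\frac2{\sqrt c}\int_0^\infty H^{-1}\big(\lambda(s^2)\big)\dd s .
\]
Since $H(p)\ge p^2$, Lemma \ref{l:two} below shows that $0<I<\infty$. We call $\nu$ \emph{$\delta$-branched} if it is carried by two intervals of length at most $\delta R$, at distance at least $R/2$ from each other, each of mass at least $a/(3c)$. Finally, let
\[
T_\eta=\inf\{t\ge0: R_t>\eta\}.
\]

\begin{Thm}\label{main}
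Assume {\rm\textbf{(A)}} and $\nu_0=\delta_0$. For every $\delta>0$ there exists $\eta_0>0$ such that, for all $\eta\in(0,\eta_0]$, the following holds as $K\to\infty$.
\begin{itemize}
\item[{\rm(1)}] If $K\e_K\to\infty$ and $\e_K\le(\log K)^{-20}$, then $\nu_{T_\eta}$ is $\delta$-branched with probability tending to $1$,
\[
\e_K\log\E(T_\eta)\longrightarrow I,
\]
and $T_\eta/\E(T_\eta)$ converges in law to an exponential variable of mean $1$.
\item[{\rm(2)}] If $K\e_K\to0$, then $\sup_{t\le T_\eta}D_t\le K^{-1/2}$ with probability tending to $1$.
\end{itemize}
\end{Thm}

\begin{Rem}\rm
(i) Take $\theta_K=1$ and $\sigma_K=K^{-\alpha}$. For $1<\alpha<2$, branching occurs at time
\[
\exp\Big((1+o(1))\,\frac{2K^{\alpha-1}}{\sqrt c}\int_0^\infty\sqrt{\lambda(s^2)}\dd s\Big),
\]
whereas the time scale $1/K\sigma_K^2$ of the canonical equation in \cite{CH} is polynomial. For $\alpha>2$, which is the range of \cite{CH}, the population leaves $[-\eta,\eta]$ as a single cluster.

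(ii) The constant $I$ does not involve $a$. Disruptive selection makes the two branches diverge once they exist. The waiting time is set by the mutual invasibility coefficient $c$.

(iii) The exponent $20$ has not been optimised.
\end{Rem}

\subsection{Sketch and outline of the proof}

\subsubsection{Origin of the constant}

This paragraph is heuristic. Measure traits in units of $K^{-1/2}$ and time in units of $K$. An ancestral line then has variance $\e^2$ per unit time, so traits are almost frozen. For two frozen traits $\pm d$, the difference $u$ of their frequencies is a diffusion with generator
\[
\cA_\gamma\psi=(1-u^2)(\psi''-\gamma u\psi'),\qquad\gamma=cd^2 .
\]
One of the two traits is lost at rate $\lambda(cd^2)$, which is small only when $d$ is large. To branch, two lineages must move apart while both stay alive. Moving fast is expensive for mutation, and moving slowly is expensive for survival. The best compromise is to tilt the mutations of the two lines by $\pm p/\e$, where $H(p)=\lambda(cd^2)$. It costs $2p/\e$ per unit of $d$, hence $I/\e$ in total. By comparison, moving the whole population over a macroscopic distance costs a multiple of $K$.

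\subsubsection{Difficulties encountered}

There is no finite-dimensional reduction. The population might use an asymmetric pair, or additional types, to protect the two lineages. Section \ref{s:spec} rules this out. Moreover, over a time $e^{I/\e}$ the mean trait wanders far from the region where selection is weak. In Section \ref{s:lower} this is compensated by an exponential weight. Finally, the two branches may be under strong selection while they diverge, and then the averaging method of \cite{CH} does not apply. Section \ref{s:growth} replaces it by pathwise estimates valid at all scales.

\subsubsection{Prospects}

Theorem \ref{main} does not cover $K\theta_K\to0$, values of $\e_K$ above $(\log K)^{-20}$, or the crossover $\e_K\asymp1/K$. It does not identify the prefactor of $\E(T_\eta)$. Variable population sizes and multidimensional traits are also not treated.

\section{Spectral estimates for \textsc{Wright-Fisher} diffusions}\label{s:spec}

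\subsection{The symmetric pair}

The number $\lambda(\gamma)$ is the principal \textsc{Dirichlet} eigenvalue of $-\cA_\gamma$. The points $\pm1$ are regular singular points with exponents $0$ and $1$. By classical \textsc{Sturm-Liouville} theory, the principal eigenfunction $\psi_\gamma$ is even, smooth on $[-1,1]$ and positive inside, with simple zeros at $\pm1$. In particular $\psi_0=1-u^2$ and $\lambda(0)=2$.

\begin{Lem}\label{l:two}
{\rm(1)} The function $\lambda$ is continuous and $0<\lambda\le2$. We have $u\psi_\gamma'\le0$, and $\cA_{\gamma'}\psi_\gamma\ge-\lambda(\gamma)\psi_\gamma$ for all $\gamma'\ge\gamma$.

{\rm(2)} For $\gamma\ge4$, the function $\chi_\gamma=1-e^{-\gamma(1-u^2)/4}$ satisfies $\cA_\gamma\chi_\gamma\ge-C\gamma e^{-\gamma/4}\chi_\gamma$. Hence $\lambda(\gamma)\le C\gamma e^{-\gamma/4}$.
\end{Lem}

\begin{proof}
By \eqref{lambda}, $|\log\lambda(\gamma)-\log\lambda(\gamma')|\le|\gamma-\gamma'|/2$. The inequality $\cA_\gamma(1-u^2)\ge-2(1-u^2)$ gives $\lambda\le2$. The eigenvalue equation shows that $e^{-\gamma u^2/2}\psi_\gamma'$ is decreasing, and it vanishes at $0$. This proves (1). For (2), we compute
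\[
\cA_\gamma\chi_\gamma=\tfrac\gamma4(1-u^2)(\gamma u^2-2)e^{-\gamma(1-u^2)/4}.
\]
This is negative only if $u^2<2/\gamma$. There it is at least $-\gamma e^{-\gamma/4}$, while $\chi_\gamma\ge1-e^{-1/2}$.
\end{proof}

\subsection{Arbitrary populations}

For a compactly supported probability measure $\nu$, set
\[
\Phi_0(\nu)=\tfrac a2V-\tfrac{c-a}2z^2,\qquad q_0(y)=\tfrac a2y^2-czy,\qquad W(\nu)=\tfrac c2V-\tfrac14\Var_\nu(q_0).
\]
Let $\E^{x,y}_\nu$ refer to the neutral \textsc{Fleming-Viot} process started at $\nu$, with immigration at $x$ and $y$. Its generator maps $\Psi(\langle\varphi,\nu\rangle)$ to
\begin{equation}\label{FV}
\Psi''\,\Var_\nu(\varphi)+2\Psi'\,\big(\varphi(x)+\varphi(y)-2\langle\varphi,\nu\rangle\big),
\end{equation}
and the associated martingale problem is well posed \cite{EK}. The main result of this section is the following.

\begin{Prop}\label{p:FV}
Let $J$ be a compact interval and $\beta>0$. There exists $t_0>0$ such that, for all $x,y\in J$ and all $\nu$ carried by $J$,
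\[
\E^{x,y}_\nu\exp\int_0^{t_0}W(\nu_t)\dd t\le\exp\Big(\big[2-\lambda\big(c(x-y)^2/4\big)+\beta\big]t_0\Big).
\]
\end{Prop}

We first consider finitely many distinct types $y_1,\dots,y_n$, with frequencies $p_1,\dots,p_n$. For a set $S$ of types containing $1$ and $2$, we work on the open face $\{p_i>0\Leftrightarrow i\in S\}$ of the simplex. On this face put $h_S=\prod_{i\in S}p_i$ and $\mu_S=h_S^{-1}\mathrm dp$. The neutral generator $\cA=\sum p_i(\delta_{ij}-p_j)\partial_{ij}$ is symmetric for $\mu_S$, with carr\'e du champ $\Gamma(F)=\sum p_i(\delta_{ij}-p_j)\partial_iF\partial_jF$. Define
\[
\lambda_S=\inf_{F\in C_c^\infty}\frac{\int\Gamma(F)e^{\Phi_0}\dd\mu_S}{\int F^2e^{\Phi_0}\dd\mu_S}.
\]

\begin{Lem}\label{l:compare}
For every such $S$, we have $\lambda_S\ge\lambda\big(c(y_1-y_2)^2/4\big)$.
\end{Lem}

\begin{proof}
\textit{Step 1. Two types.} Let $u=p_1-p_2$ and $\gamma=c(y_1-y_2)^2/4$. Then $\Phi_0=-\gamma u^2/2+bu+\text{const}$ for some $b\in\R$. Write $F=e^{-bu/2}\psi_\gamma G$ and $\pi=\psi_\gamma^2e^{-\gamma u^2/2}$. Integrating by parts and using the eigenvalue equation, we get
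\begin{equation}\label{shift}
\int\Big(F'^2-\frac{\lambda(\gamma)F^2}{1-u^2}\Big)e^{-\gamma u^2/2+bu}\dd u=\int\Big(G'^2+\frac{b^2}4G^2-\frac{b\gamma}2uG^2\Big)\pi\dd u .
\end{equation}
The function $\Pi(u)=\int_u^1v\pi(v)\dd v$ is even. Since $\psi_\gamma$ decreases on $[0,1]$, we have $0\le\Pi\le\pi/\gamma$. Therefore
\[
\Big|\frac{b\gamma}2\int uG^2\pi\Big|=\Big|b\gamma\int GG'\Pi\Big|\le|b|\int|GG'|\pi\le\int\Big(G'^2+\frac{b^2}4G^2\Big)\pi ,
\]
and \eqref{shift} is non-negative.

\step{Step 2. At least three types.} We show that $\lambda_S\ge2$. Relabel three types of $S$ so that $y_2=\alpha y_1+(1-\alpha)y_3$ with $0<\alpha<1$. Foliate the face by segments of direction $v=(-\alpha,1,\alpha-1,0,\dots,0)$. On such a segment,
\[
p_2=t,\qquad p_1=\alpha(t_1-t),\qquad p_3=(1-\alpha)(t_3-t),\qquad 0<t<t_*:=t_1\wedge t_3 ,
\]
and $s:=p_1+p_2+p_3=\alpha t_1+(1-\alpha)t_3$ lies in $[t_*,1]$. The mean $z$ is constant on the segment, so $\Phi_0$ is affine in $t$. By the \textsc{Cauchy-Schwarz} inequality, $\Gamma(F)\ge(\partial_tF)^2/N$, where
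\[
N=\sum_i\frac{v_i^2}{p_i}=\frac1t+\frac\alpha{t_1-t}+\frac{1-\alpha}{t_3-t}=\frac{t_1t_3-st}{t(t_1-t)(t_3-t)} .
\]
The third expression shows that $N\le\frac1t+\frac1{t_*-t}\le\frac1{t(t_*-t)}$. The last one shows that $e^{\Phi_0}\mu_S$ induces on the segment a density proportional to $N\omega^2$, where $\omega^2=e^{\Phi_0}/(t_1t_3-st)$. The function $\omega$ is log-convex, hence convex. For $F$ compactly supported in the segment, it follows that
\[
\int F'^2\omega^2=\int\big((F\omega)'\big)^2+\int F^2\omega\omega''\ge2\int\frac{F^2\omega^2}{t(t_*-t)}\ge2\int F^2N\omega^2 .
\]
The first inequality is $\lambda(0)=2$ after an affine change of variable. Integrating over the segments gives $\lambda_S\ge2$, and we conclude by Lemma \ref{l:two}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:FV}]
\textit{Step 1. One face.} Let $\E^0$ refer to the diffusion with generator $\cA$. Let $\zeta$ be its exit time from the open face $S$, and put
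\[
P_tF(p)=\E^0_p\big(e^{\int_0^tW}F(p_t);\,t<\zeta\big).
\]
Since $\cA\Phi_0=-cV$ and $\Gamma(\Phi_0)=\Var(q_0)$, we have $W=-e^{-\Phi_0/2}\cA e^{\Phi_0/2}$. Hence $P_t$ is a self-adjoint semigroup on $L^2(\mu_S)$, of norm $e^{-\lambda_St}$.

The $h_S$-transform of $\cA$ is the \textsc{Wright-Fisher} diffusion whose stationary law is Dirichlet$(2,\dots,2)$, which is proportional to $h_S^2\mu_S$. Its transition density at time $1$ with respect to this law is bounded. Indeed, by \cite{EG} the transition law is a mixture of laws Dirichlet$(2+l_i)$, where $\sum l_i$ is the value at time $1$ of a death process coming down from infinity at quadratic rate. This variable has all exponential moments, and each of these laws has density at most $C^{\sum l_i}$.

As $W$ is bounded, the kernel of $P_1$ with respect to $\mu_S$ is therefore at most $Ch_S(p)h_S(p')$. Since $h_S\in L^1(\mu_S)\cap L^2(\mu_S)$, writing $P_t=P_1P_{t-2}P_1$ gives
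\begin{equation}\label{face}
P_t1\le Ch_Se^{-\lambda_St},\qquad t\ge2 .
\end{equation}

\step{Step 2. All faces.} Let $\lambda'<\lambda(c(y_1-y_2)^2/4)$. We claim that
\begin{equation}\label{allfaces}
\E^0_p\big(e^{\int_0^tW}p_1(t)p_2(t)\big)\le Cp_1p_2\,e^{-\lambda't},\qquad t\ge0 .
\end{equation}
For $t\le2$ this holds because $p_1p_2$ is a supermartingale. For $t\ge2$ we argue by induction on the number of types present; the claim is trivial if $p_1p_2=0$. The event $\{t<\zeta\}$ is handled by \eqref{face} and Lemma \ref{l:compare}. On its complement, the induction hypothesis at time $\zeta$ gives the bound
\[
Ce^{-\lambda't}\,\E^0_p\big(e^{\lambda'\zeta+\int_0^\zeta W}p_1(\zeta)p_2(\zeta)\big).
\]
In this expectation, $\{\zeta\le2\}$ contributes at most $Cp_1p_2$. For $j\ge2$, the event $\{j<\zeta\le j+1\}$ contributes at most $Ch_Se^{(\lambda'-\lambda_S)j}$ by \eqref{face}. Summing over $j$ proves \eqref{allfaces}.

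We have $\cA(p_1p_2)=-2p_1p_2$, and the $p_1p_2$-transform of $\cA$ is \eqref{FV} with $x=y_1$ and $y=y_2$. So \eqref{allfaces} means that
\[
\E^{y_1,y_2}_p\,e^{\int_0^tW}\le Ce^{(2-\lambda')t}
\]
when $p_1p_2>0$. By the \textsc{Feller} property this holds for all $p$.

\step{Step 3. General types.} Label the immigrants by their source. Round their two traits to the grids $\beta'(\mathbb Z+\frac13)$ and $\beta'(\mathbb Z+\frac23)$, and all other traits to $\beta'\mathbb Z$. The rounded process is of the kind treated in Step 2, and there are finitely many possible lists of types. Rounding changes $W$, which is a polynomial in the first four moments, by $O(\beta')$. Since $\lambda$ is continuous, it remains to choose $\beta'$ small and then $t_0$ large.
\end{proof}

\section{Lifetime of a monomorphic population}\label{s:lower}

In Sections \ref{s:lower} and \ref{s:create}, traits are multiplied by $\sqrt K$, time is divided by $K$, and $f$ and $g$ are multiplied by $K$ and $\sqrt K$ respectively. We keep the same notation. An arrow $j\to i$ now has rate $1+f_j/K$. Mutations have rate $\vartheta_K$ and steps $\e h/\sqrt{\vartheta_K}$. Put $H_K=H_{\vartheta_K}$, which converges to $H$ locally uniformly together with its derivatives. The sum $X_t$ of the mutation steps along a given line satisfies $\E e^{pX_t/\e}=e^{tH_K(p)/2}$.

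For $D_0,\rho>0$, let $\zeta$ be the exit time of $\nu_t$ from
\[
\cO=\{D\le D_0,\ |z|\le\rho\sqrt K\},
\]
and let $I(D_0)=\int_0^{D_0}H^{-1}(\lambda(cw^2/4))\dd w$. Note that $I(D_0)\uparrow I$ as $D_0\to\infty$.

\begin{Prop}\label{p:lower}
Assume $\e\to0$ and $\nu_0=\delta_0$. Let $0<I'<I(D_0)$. For every small enough $\rho$ there exists $\kappa>0$ such that, for $K$ large and all $t$,
\[
\P(\zeta\le t,\ D_\zeta>D_0)\le CK^4\e^{-2}\,t\,e^{-I'/\e},\qquad
\P(\zeta\le t,\ |z_\zeta|>\rho\sqrt K)\le CK^4\e^{-2}\,t\,e^{-\kappa K}.
\]
\end{Prop}

In this section constants may depend on $D_0$, and every $o(1)$ is uniform on $\cO$.

\subsection{The potential}

Define
\[
\Phi(\nu)=\frac a2V+\int_0^zg,\qquad q(y)=\frac a2\big((y-z)^2-V\big)+g(z)(y-z).
\]
On $\cO$ we have $g'=a-c+O(\rho)$, so $\Phi\le C-\kappa z^2$. Both $f$ and $q$ have mean zero under $\nu$. By \eqref{taylor1}, on $[x^-,x^+]$,
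\begin{equation}\label{fq}
|f-q|+|\partial_y(f-q)|\le C\rho,\qquad |q|+|q'|\le C\rho\sqrt K .
\end{equation}
When $z$ stays bounded, the first quantity is $o(1)$ and $q'-q_0'=o(1)$. An arrow $j\to i$ changes $\Phi$ by
\begin{equation}\label{incr}
\Phi_{ji}=\frac{q(x_j)-q(x_i)}K-\big(c+O(\rho)\big)\frac{(x_j-x_i)^2}{2K^2},
\end{equation}
where again $O(\rho)$ becomes $o(1)$ for bounded $z$. A mutation of $x_i$ by $w$ changes $\Phi$ by $q'(x_i)w/K+aw^2/(2K)+O(w^2/K^2)$. Put
\[
\cR(\nu)=\sum_{i,j}\Big(1+\frac{f_j}K\Big)\big(e^{-\Phi_{ji}/2}-1\big).
\]

\begin{Lem}\label{l:pot}
There exists $Z$ such that, for $\rho$ small and $K$ large, $\cR\le0$ on $\cO\cap\{|z|\ge Z\}$. On bounded ranges of $z$ we have $\cR=W+o(1)$. Moreover
\begin{equation}\label{weight}
\sup_t\E\big(e^{-\Phi(\nu_t)/2};\,t<\zeta\big)\le C\e^{-2}.
\end{equation}
\end{Lem}

\begin{proof}
Since $\Phi_{ji}$ and $f_j/K$ are $O(K^{-1/2})$, a second-order expansion gives
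\[
\cR=\tfrac12\big(c+O(\rho)\big)V-\tfrac12\Cov_\nu(f,q)+\tfrac14\Var_\nu(q)+o\big(V+\Var_\nu(q)\big).
\]
For bounded $z$ this is $W+o(1)$. In general $\Var_\nu(f-q)\le CV$ by \eqref{fq}, so $\cR\le CV-\frac18\Var_\nu(q)$. For large $|z|$ we have $|q'|\ge\kappa|z|$ on $[x^-,x^+]$. Then $\Var_\nu(q)\ge\kappa^2z^2V$, and $\cR\le0$.

The mutation part of the generator multiplies $e^{-\Phi/2}$ by $\e^2(-a/4+O(\rho^2)+o(1))$, which is at most $-a\e^2/8$. On $\cO$, the drift of $e^{-\Phi/2}$ is thus at most $C-\frac{a\e^2}8e^{-\Phi/2}$. This gives \eqref{weight}.
\end{proof}

\subsection{Two spines}

Choose $\beta>0$, $D_1<D_0$ and a smooth non-decreasing function $\Sigma$ such that
\begin{equation}\label{Sigma}
\Sigma(0)=0,\qquad\Sigma(D_1)\ge I',\qquad H(\Sigma'(w))\le\lambda(cw^2/4)-4\beta\quad\text{for }|w|\le D_0 .
\end{equation}
This is possible because $\lambda$ is continuous and positive. Put
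\[
G(x,y,\nu)=\exp\big(\Sigma(x-y)/\e-\Phi(\nu)/2\big).
\]

\begin{Lem}\label{l:pair}
Let $\rho$ be small and $K$ large. Start from any state in $\cO$, and fix two distinct individuals with traits $x$ and $y$. Then
\[
\E\Big(\sum G\big(x_i(t),x_j(t),\nu_t\big);\,t<\zeta\Big)\le Ce^{-\beta t}G(x,y,\nu_0),
\]
where $i$ runs over the descendants of the first individual and $j$ over those of the second.
\end{Lem}

\begin{proof}
\textit{Step 1. Many-to-two formula.} Mark the two individuals and decompose according to the first jump. An arrow onto a marked individual, coming from another individual, makes the sum vanish. An arrow from a marked individual onto an unmarked one creates a second, exchangeable copy of the sum. All other jumps only change the state. Hence the expectation equals
\[
\widetilde\E\big(e^{\int_0^t\cV}G(X_t,Y_t,\nu_t);\,t<\zeta\big).
\]
Here, under $\widetilde\P$, the marked individuals have traits $X$ and $Y$, are never replaced, and send arrows at twice the usual rate. The potential is the rate of copying minus the rate of vanishing:
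\[
\cV=(K-2)\Big(2+\frac{f(X)+f(Y)}K\Big)-\Big(2K-2-\frac{f(X)+f(Y)}K\Big)=\Big(1-\frac1K\Big)\big(f(X)+f(Y)\big)-2 .
\]
Let $\widehat\P$ be obtained from $\widetilde\P$ by multiplying the rate of each jump by the ratio of the values of $G$ after and before it. Let $\widetilde{\mathcal L}$ be the generator of $\widetilde\P$, and $\cU=\cV+\widetilde{\mathcal L}G/G$. The expectation becomes
\[
G(x,y,\nu_0)\,\widehat\E\big(e^{\int_0^t\cU};\,t<\zeta\big).
\]

\step{Step 2. Computation of $\cU$.} The arrows contribute $\cR$, with two corrections for each mark. By \eqref{incr} and \eqref{fq}, removing the arrows onto $X$ contributes $-q(X)/2+O(\rho)+o(1)$. Doubling the arrows from $X$ contributes the same amount. The same holds for $Y$. By \eqref{fq}, these corrections add up with $\cV$ to $-2+O(\rho)+o(1)$.

The mutations of each mark contribute $\frac12H(\Sigma'(X-Y))+o(1)$, and all other mutations contribute $O(\e^2)$. For $\rho$ small and $K$ large we obtain, on $\cO$,
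\begin{equation}\label{U}
\cU\le H\big(\Sigma'(X-Y)\big)-2+\cR+\beta\le\lambda\big(c(X-Y)^2/4\big)-2+\cR-3\beta .
\end{equation}
By Lemma \ref{l:pot}, $\cU$ is bounded above on $\cO$, and $\cU\le-3\beta$ when $|z|\ge Z$.

\step{Step 3. One block of time.} Let $t_0$ be given by Proposition \ref{p:FV} for $J=\{|w|\le Z+2D_0+3\}$. By the \textsc{Markov} property, it suffices to show that
\begin{equation}\label{block}
\widehat\E\big(e^{\int_0^{t_0}\cU};\,t_0<\zeta\big)\le e^{-\beta t_0}
\end{equation}
for $K$ large, uniformly in the initial state.

Under $\widehat\P$, the marks have drift $O(\e)$ and variance $O(\e^2)$ per unit time. Their displacements on $[0,t_0\wedge\zeta]$ therefore tend to $0$ in probability. If $|x|>Z+D_0+1$, then $|z|\ge Z$ as long as $|X-x|\le1$ and $\nu\in\cO$. The left side of \eqref{block} is then at most $e^{-3\beta t_0}+o(1)$.

Now let $|x|\le Z+D_0+1$. By compactness we may assume that $(x,y,\nu_0)$ converges as $K\to\infty$. After time $\zeta\wedge\inf\{t:|X_t-x|>1\}$, let the marked process continue without selection or mutation. It then stays carried by $J$. Before that time, an arrow $j\to i$ between unmarked individuals has rate
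\[
\Big(1+\frac{f_j}K\Big)e^{-\Phi_{ji}/2}=1+\frac{q(x_i)+q(x_j)}{2K}+o(1/K).
\]
This is symmetric in $i$ and $j$ up to $o(1/K)$, so these arrows produce no drift in the limit. Arrows from a mark have rate $2+o(1)$, and the effect of mutations on smooth test functions vanishes. The generator therefore converges to \eqref{FV}, and the process converges in law to the \textsc{Fleming-Viot} process. By \eqref{U}, Lemma \ref{l:pot} and Proposition \ref{p:FV}, the upper limit of the left side of \eqref{block} is at most $e^{-2\beta t_0}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:lower}}

Let $N_t=\sum_{i\ne j}G(x_i(t),x_j(t),\nu_t)$. Two individuals alive at time $t$ either have distinct ancestors at time $0$, or descend from the two ends of exactly one arrow. Just after that arrow the two ends have the same trait, so $G=e^{-\Phi/2}$. An arrow changes $\Phi$ by $o(1)$, and arrows occur at total rate $K^2$. Lemma \ref{l:pair} and \eqref{weight} give
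\[
\E(N_t;\,t<\zeta)\le CK^2e^{-\beta t}+CK^2\int_0^te^{-\beta(t-s)}\,\E\big(e^{-\Phi(\nu_s)/2};\,s<\zeta\big)\dd s\le CK^2\e^{-2}.
\]
The total jump rate is at most $2K^2$. An exit through $D>D_0$ starts from a state of $\cO$ with $D\ge D_1$, where $N\ge C^{-1}e^{I'/\e}$ by \eqref{Sigma}. This gives the first bound. An exit through $|z|>\rho\sqrt K$ starts from a state where $e^{-\Phi/2}\ge e^{\kappa K}$. The second bound then follows from \eqref{weight}.\qed

\section{Creation of a dimorphism and loss of memory}\label{s:create}

We keep the units of Section \ref{s:lower}. We put $L=(\log K)^2$ and assume $1/K\le\e\le L^{-10}$. The two results of this section hold for $K$ large.

\begin{Prop}\label{p:create}
Let $\beta>0$ and $R_0\le L^{2/3}$. With probability at least $e^{-(I+\beta)/\e}$, there is a time $t\le K^3$ at which $|z_t|\le1$ and every trait is within distance $1$ of $L$ or of $-L$.
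\end{Prop}

\begin{Prop}\label{p:mix}
Let $t_1=L^{3/2}\e^{-2}$. For any two initial states of radius at most $L^{2/3}$, the laws of $\nu_{t_1}$ are at total variation distance at most $1-e^{-L^8}$.
\end{Prop}

\subsection{Coloured dynamics}

Give each initial individual one of at most two colours, which are inherited. A \emph{coloured dynamics} $\Q$ has the same mutations as $\P$, but its arrows $j\to i$ have rate $1+\phi_j/K$. Here $\phi_j$ depends only on time, on the colour of $j$ and on the colour frequencies. We require $\sum_j\phi_j=0$ and $|\phi_j|\le CL^2$. Under $\Q$, the mutations are independent of the genealogy. The \emph{colour process} is the record of all arrows between different colours. Below, $T'\le K^3$ is a stopping time of the colour process.

\begin{Lem}\label{l:gir}
Let $E$ be an event observed by time $T'$, on which $\int_0^{T'}\frac1K\sum_j(f_j-\phi_j)^2\dd t\le M$. For every $\alpha>1$, we have $\P(E)\ge\Q(E)^{\alpha}e^{-C_\alpha M}$.
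\end{Lem}

\begin{proof}
Let $\mathcal Z_t$ be the density of $\Q$ with respect to $\P$ up to time $t$, and let $\alpha'$ be the conjugate exponent of $\alpha$. All arrow rates lie between two positive constants. So, for some $C$, the process
\[
\mathcal Z_t^{\alpha'}\exp\Big(-C\int_0^t\frac1K\sum_j(f_j-\phi_j)^2\Big)
\]
is a $\P$-supermartingale. Apply \textsc{H\"older}'s inequality to $\Q(E)=\E(\mathcal Z_{T'}\mathbf 1_E)$.
\end{proof}

If all colours are present at time $T'$, the \emph{spine} of a colour is the ancestral line of its individual with the smallest label at time $T'$. Given the genealogy, \emph{tilting} a spine by a bounded function $p(t)$ means multiplying the intensity of the mutation steps $w$ along it by $e^{p(t)w/\e}$. The spine then has drift $\e H_K'(p)/2$ and variance $O(\e^2)$ per unit time. The relative entropy of the tilt is
\[
\frac12\int\big(pH_K'(p)-H_K(p)\big)\dd t .
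\]
We use the entropy inequality in the following form. An event whose probability is $1-o(1)$ after tilts of total entropy $\mathcal H$ has probability at least $e^{-(1+o(1))(\mathcal H+1)}$ before the tilts.

\begin{Lem}\label{l:follow}
Let $E_0$ be an event of the colour process on which all colours survive until $T'$, with $\Q(E_0)\ge e^{-K^2}$. There is a genealogical event $E_1\subset E_0$, with $\Q(E_1\mid E_0)\to1$, having the following property. Given any genealogy in $E_1$ and any uniformly bounded tilts, with probability $1-o(1)$:
\begin{itemize}
\item[{\rm(a)}] no ancestral line moves by more than $\e L^2$ in a time interval of length $2L$;
\item[{\rm(b)}] on $[L,T']$, every individual is within $2\e L^2$ of the spine of its colour.
\end{itemize}
\end{Lem}

\begin{proof}
Given the colour process, the arrows within a colour form independent \textsc{Poisson} processes of rate at least $1/2$. Traced backwards, two lines of the same colour thus merge at rate at least $1$.

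Let $E_1$ be the part of $E_0$ on which there are at most $K^6$ arrows, and on which, for every interval $[nL,(n+1)L]\subset[0,T']$, all individuals of the same colour at its end have a common ancestor at its beginning. The first condition fails with probability at most $e^{-K^5}$, because arrows occur at total rate $K^2$. The second fails with conditional probability at most $K^5e^{-L}$.

Along any line, an increment $\Delta$ over a time $t$ satisfies $\E e^{\pm\Delta/\e}\le e^{Ct}$. By the maximal inequality, the line moves by more than $\e L^2/2$ during $[nL,(n+3)L]$ with probability at most $2e^{CL-L^2/2}$. On $E_1$ there are polynomially many such pieces of line, which gives (a). Property (b) follows, since an individual and its spine have a common ancestor at most $2L$ earlier.
\end{proof}

By \eqref{taylor1}, $|f_j|\le CRD$ whenever $R\le2L$. We use this bound repeatedly.

\subsection{Proof of Proposition \ref{p:create}}

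Let $\ell=\sqrt\e L^2$, so that $\ell\to0$ and $\ell\ge L^2/\sqrt K$. By \textsc{Doob}'s inequality, a tilted spine stays within $\ell$ of its mean during a time $O(L^3/\e)$, with probability $1-o(1)$.

\step{Step 1. Centring.} Take one colour, $\phi=0$ and $T'=L^3/\e$. Tilt the spine by the constant $p$ for which its mean is $0$ at time $T'$. Since $|H_K'(p)|\ge2|p|$, we have $|p|\le L^{-2}$, and the entropy is $O(1/(L\e))$. By Lemma \ref{l:follow}, with $\Q$-probability at least $e^{-o(1/\e)}$, we have $R\le L$ throughout, $D\le4\e L^2$ after time $L$, and $R_{T'}\le2\ell$. Lemma \ref{l:gir} applies with $M=CL^5$. Hence, under $\P$, the radius drops to $2\ell$ with probability at least $e^{-o(1/\e)}$. By the \textsc{Markov} property we may now assume $R_0\le2\ell$.

\step{Step 2. The target path.} Fix a large constant $B$ and put
\[
p(d)=H^{-1}\big(\lambda(cd^2)\big)\quad\text{for }d\le B,\qquad p(d)=d^{-2}\quad\text{for }d>B .
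\]
Let $d(t)$ solve $\dot d=\e H_K'(p(d))/2$ with $d(0)=0$, until the time $T_2$ at which it reaches $L$. Then $T_2=O(L^3/\e)$, and $B$ is reached in a time $O(1/\e)$. After $T_2$ we keep $d=L$ and $p=0$.

Colour $\lfloor K/2\rfloor$ individuals $+$ and the others $-$. Let $u$ be the difference of the two frequencies. With $\gamma(t)=cd(t)^2$, define $\Q$ by $\phi_\pm=\gamma(t)(u^2\mp u)$ on $[0,T_2]$, and by $\phi=0$ afterwards. On $[0,T_2]$, $\phi_\pm$ is the centred value of $q_0$ at $\pm d(t)$ for a population carried by these two points.

\step{Step 3. Survival of the two colours.} The process $u$ jumps by $\pm2/K$ at rate $\frac14K^2(1-u^2)(1+\phi_\pm/K)$. Its generator maps a smooth function $\psi$ to
\[
\cA_{\gamma(t)}\psi+O\Big(\frac{1-u^2}K\big(\|\psi'''\|_\infty+\gamma(t)\|\psi''\|_\infty\big)\Big).
\]
Cut $[0,B]$ into finitely many short intervals. While $d$ is in one of them, with left end $d_j$, use the test function $\psi_{\gamma_j}$, where $\gamma_j=cd_j^2$. By Lemma \ref{l:two}(1), its drift is at least $-(\lambda(\gamma_j)+o(1))\psi_{\gamma_j}$.

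For $d\ge B$, use $\chi_{\gamma(t)}$, which is non-decreasing in $t$. By Lemma \ref{l:two}(2), its drift is at least $-C(\gamma e^{-\gamma/4}+L^6/K)\chi_\gamma$. For $B$ large, $C\gamma e^{-\gamma/4}\le d^{-4}\le H_K(p(d))$.

These test functions are bounded, vanish at $\pm1$, and are at least $\kappa/K$ at all other lattice points. If the subdivision is fine enough, both colours thus survive until $T_2$ with probability at least
\begin{equation}\label{surv}
K^{-C}\exp\Big(-\int_0^{T_2}H_K\big(p(d(t))\big)\dd t-\frac{\beta}{4\e}\Big).
\end{equation}

After $T_2$, $u$ is a martingale. It reaches $[-1/K,1/K]$ before $\pm1$ with probability at least $1/K$. Moreover $1-u^2$ has drift $-2(1-u^2)$, so absorption takes longer than $L$ with probability at most $Ke^{-2L}$. Let $T'$ be the first time after $T_2$ at which $|u|\le1/K$, capped at $T_2+L$, and let $E_0=\{|u_{T'}|\le1/K\}$. Then $\Q(E_0)$ is also bounded below by \eqref{surv}, with a larger $C$.

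\step{Step 4. Conclusion.} Tilt the spine $\pm$ by $\pm p(d(t))$, so that it has drift $\pm\dot d$. The total entropy is
\[
\int_0^{T_2}\big(pH_K'(p)-H_K(p)\big)\dd t=\frac2\e\int_0^Lp(w)\dd w-\int_0^{T_2}H_K(p)\dd t .
\]
This quantity is non-negative, so $\Q(E_0)\ge e^{-C/\e}$ and Lemma \ref{l:follow} applies. Also $2\int_0^Lp\le I+2/B$.

Let $E$ be the event that $E_0$ holds and that, at all times $t\le T'$, every individual of colour $\pm$ is within $4\ell$ of $\pm d(t)$. In the product of \eqref{surv} and the entropy bound, the terms $\int H_K(p)\dd t$ cancel. For $B$ large this gives
\[
\Q(E)\ge e^{-(I+\beta/2)/\e}.
\]
On $E$, \eqref{taylor2} gives $|f_j-\phi_j|\le C(L\ell+L^3/\sqrt K)\le CL\ell$ on $[0,T_2]$. On $[T_2,T']$ we have $|f_j|\le CL^2$. So Lemma \ref{l:gir} applies with $M=CL^9=o(1/\e)$. On $E$, the state $\nu_{T'}$ is as required. Taking $\alpha$ close to $1$ completes the proof.\qed

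\subsection{Proof of Proposition \ref{p:mix}}

Take one colour, $\phi=0$ and $T'=t_1$, without tilt. By Lemma \ref{l:follow} and \textsc{Doob}'s inequality, with $\Q$-probability $1-o(1)$ we have $R\le L$ throughout and $D\le4\e L^2$ after time $L$. On this event Lemma \ref{l:gir} applies with $M=CL^{15/2}$.

Given a genealogy in $E_1$, the state $\nu_{t_1}$ is the translate, by the trait of the spine at time $t_1/2$, of a configuration depending only on later mutations. That trait is an initial trait plus a compound \textsc{Poisson} variable of variance $L^{3/2}/2$, whose number of jumps tends to infinity. Normalised sums of independent variables with a common density and finite variance converge to the Gaussian law in total variation \cite{Prokhorov}. The initial traits are $o(L^{3/4})$. Hence the $\Q$-laws of $\nu_{t_1}$ from the two initial states are at total variation distance $o(1)$.

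Let $F$ be any measurable set of states. Either $F$ has $\Q$-probability at least $1/3$ from the first initial state, or $F^c$ has $\Q$-probability at least $1/3$ from the second. By Lemma \ref{l:gir}, the sum of the two corresponding $\P$-probabilities is at least $e^{-L^8}$. This is the claim.\qed

\section{From a dimorphism to macroscopic branching}\label{s:growth}

We return to the original units and assume $1/K\le\e\le1$. Put $k=a/c\in(0,1)$ and $v=\theta_K\sigma_K^2$, so that $K^{-4}\le v\le K^{-2}$.

In this section $L$ is any number such that $L\ge(\log K)^2$. Given a large constant $\Lambda$, we call a scale $r$ \emph{admissible} if
\[
\Lambda L/K\le r^2\le1/\Lambda\qquad\text{and}\qquad r\ge\Lambda L\sigma_K .
\]
An event holds \emph{typically} if its probability is at least $1-e^{-\kappa L}$, provided $\Lambda$ and $K$ are large. The constants $\kappa$ and $\Lambda$ may depend on the fixed tolerances $\delta,\delta_1,\dots$, but not on the scales, on $L$ or on the initial state. A polynomial number of typical events typically hold together.

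We call $\nu$ \emph{$\ell$-resolved} if either $D\le\ell$, or
\begin{equation}\label{resolved}
\text{every trait is within $\ell$ of $x^-$ or of $x^+$,}\qquad\text{and}\qquad\Big|z-k\,\frac{x^-+x^+}2\Big|\le\ell .
\end{equation}
The last condition says that the two clusters have almost the same fitness. Let
\[
\cE_\delta=\{\nu:\ \nu\text{ is $\delta R$-resolved}\},\qquad\cB_\delta=\{\nu\in\cE_\delta:\ x^-\le\delta R,\ x^+\ge-\delta R\}.
\]

\begin{Prop}\label{p:growth}
For every small $\delta>0$, the states of $\cB_\delta$ are $\delta$-branched, and there exists $\delta_1>0$ with the following property. Let $r<\eta$ be admissible, let $R_0\in[r,\eta]$, and let $\zeta$ be the exit time of $R_t$ from $[r,\eta]$. Then, typically:
\begin{itemize}
\item[{\rm(1)}] $\zeta\le K^5$;
\item[{\rm(2)}] $\nu_t\in\cB_\delta$ for every $t\le\zeta$ such that $R_t\ge\Lambda R_0$;
\item[{\rm(3)}] if $\nu_0\in\cB_{\delta_1}$ and $R_0\ge2r$, then $R_\zeta>\eta$.
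\end{itemize}
\end{Prop}

\subsection{Surviving families have zero average fitness}

\begin{Lem}\label{l:window}
Let $\delta\in(0,1)$. Let $r$ be admissible, $R_0\le r$ and $\tau=L/r^2$. Typically, for all $t\le\tau$:
\begin{itemize}
\item[{\rm(a)}] every individual is within $\delta r$ of its ancestor at time $0$;
\item[{\rm(b)}] if an initial individual of trait $x$ has a descendant at time $t$, then $\big|\int_0^tf(x,\nu_s)\dd s\big|\le\delta L$.
\end{itemize}
\end{Lem}

\begin{proof}
We stop all processes when (a) first fails. Until then $|f|\le\bar f:=C_1r^2$ on $[-2r,2r]$, by \eqref{taylor2}.

\step{Step 1. Displacements.} Let $\Delta_i$ be the displacement of individual $i$ from its initial ancestor. For $|\xi|\sigma_K\le1$, the drift of $\sum_ie^{\xi\Delta_i}$ is at most $\bar f+C\xi^2v$ times this sum. Take $\xi=\pm\sqrt\Lambda L/r$, so that $\xi^2v\tau\le L$. Then (a) fails with probability at most $2K\exp(CL-\delta\sqrt\Lambda L)$.

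\step{Step 2. Lower bound in {\rm(b)}.} Let $n_t$ be the size of the family of the given individual, and $\phi_t$ its mean fitness. Using (a) with a smaller tolerance, it suffices to prove that $|\int_0^t\phi|\le\delta L/2$ while $n_t\ge1$. The size increases and decreases by one at rates $b$ and $d$ such that
\[
b-d=n\phi,\qquad b,d\in n(1-n/K)\,[1-\bar f,\,1+\bar f].
\]
So $n_te^{-\int_0^t\phi}$ is a martingale started at $1$. The probability that $\int_0^t\phi\le-\delta L/2$ at a time when $n_t\ge1$ is at most $e^{-\delta L/2}$.

\step{Step 3. Upper bound in {\rm(b)}.} Let $B$ be a large constant and $N=B/\bar f$. By admissibility, $BN\le K/2$. The drift of $1/(N+n)$ is at most $\frac1{N+n}\big(-\frac{n\phi}{N+n}+\frac CN\big)$. By the maximal inequality, typically,
\begin{equation}\label{big}
\int_0^t\frac{n\phi}{N+n}\dd s\le\log K+\frac{C\tau}N+\frac{\delta L}8\qquad\text{for all }t\le\tau .
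\end{equation}
Next let $h(n)=1-e^{-8\bar fn}$. Its drift is $e^{-8\bar fn}(1-e^{-8\bar f})(b-e^{8\bar f}d)$, and $b-e^{8\bar f}d\le-2\bar fn(1-n/K)$. So this drift is non-positive, and it is at most $-\frac12e^{-8B^2}\bar fh(n)$ when $n\le BN$.

Let $O_t$ be the time spent by $n$ in $[1,BN]$. Then $h(n_t)\exp(\frac12e^{-8B^2}\bar fO_t)$ is a supermartingale started at $h(1)$. Since $h(n_t)\ge h(1)$ while the family is alive, typically $O_t\le\tau/B$ while it is alive. In that case
\[
\int_0^t\frac{N|\phi|}{N+n}\dd s\le\frac{2\bar f\tau}B=\frac{2C_1L}B .
\]
Adding this to \eqref{big} gives the upper bound for $B$ large. A union bound over the $K$ families ends the proof.
\end{proof}

\subsection{Resolved states}

\begin{Lem}\label{l:resolve}
Let $\delta\in(0,1/2)$. Let $r=R_0$ be admissible and $\tau=L/r^2$.
\begin{itemize}
\item[{\rm(1)}] Typically $R_t\le2r$ on $[0,\tau]$, and $\nu_t$ is $\delta r$-resolved for some $t\in[\tau/2,\tau]$.
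\item[{\rm(2)}] There exists $\delta_1>0$ such that, if $\nu_0\in\cE_{\delta_1}$, then typically $\nu_t\in\cE_\delta$ and $R_t\ge kr/3$ for all $t\le\tau$.
\end{itemize}
\end{Lem}

\begin{proof}
\textit{Proof of {\rm(1)}.} Apply Lemma \ref{l:window} with a tolerance $\delta'$ much smaller than $\delta^2$. We may assume $r\le\delta'$. Let $x$ and $x'$ be traits of initial individuals with descendants at time $t$. By (b) and \eqref{taylor2},
\begin{equation}\label{pairfit}
|x-x'|\,\Big|\int_0^t\Big(k\,\frac{x+x'}2-z_s\Big)\dd s\Big|\le C\delta'r^2\tau .
\end{equation}
Take $t=\tau/2$, and suppose that $x<x'<x''$ are three such traits with both gaps at least $\beta r$. Comparing \eqref{pairfit} for the two consecutive pairs gives $\beta^2\le C\delta'$. So the initial traits that still have descendants at time $\tau/2$ lie within $C\sqrt{\delta'}\,r$ of the smallest or of the largest of them.

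If $D_\tau\le\delta r$, we are done. Otherwise, two initial traits $x<x'$ with $x'-x\ge\delta r/2$ have descendants at time $\tau$. They are close to the two extremes respectively. By \eqref{pairfit} at times $\tau/2$ and $\tau$, the average of $z$ over $[\tau/2,\tau]$ is within $C\delta'r/\delta$ of $k(x+x')/2$. The jumps of $z$ are $O(r/K)$, so at some time of this interval $z$ is within $O(r/K)$ of its average. By (a), \eqref{resolved} holds at that time with $\ell=\delta r$.

\step{Proof of {\rm(2)}.} Let $\beta=k\delta/10$, let $\delta_1$ be much smaller than $\beta^3$, and assume $r\le\delta_1$. If $D_0\le\delta_1r$, the claim follows from Lemma \ref{l:window}(a). Otherwise, by the same lemma, typically all traits stay within $2\delta_1r$ of $x_0^-$ or $x_0^+$. While this holds, \eqref{taylor2} shows that the drift of $z$ is
\[
\Cov_\nu(f,\mathrm{id})=c\,(z^*-z)(z-x_0^-)(x_0^+-z)+O(\delta_1r^3),\qquad z^*=k\,\frac{x_0^-+x_0^+}2 .
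\]
We claim that typically $z_t\le z_0+\beta r$ on $[0,\tau]$. This is automatic if $z_0+\beta r\ge x_0^++2\delta_1r$. If not, the drift is at most $-\kappa\beta^3r^3$ in the band $z_0+[\beta r/4,\beta r/2]$. The jumps of $z$ are $O(r/K)$ and occur at rate $O(K)$. So, for $\xi=\kappa'Kr$ with $\kappa'$ small, $e^{\xi z}$ has negative drift in the band. Below the band its drift is at most $CKe^{\xi(z_0+\beta r/4)}$. The band is therefore crossed before time $\tau$ with probability at most $(1+CK\tau)e^{-\xi\beta r/4}$, which proves the claim.

By symmetry $|z_t-z_0|\le\beta r$, and so $\nu_t$ is $2\beta r$-resolved. It remains to bound $R_t$. Say $x_0^+=r$. If some trait is near $x_0^+$, then $R_t\ge r/2$. If none is, then $z_t$ is near $x_0^-$, so $|x_0^--z^*|\le2\beta r$. This gives $R_t\ge kr/2-3\beta r\ge kr/3$. Finally $2\beta r\le\delta R_t$.
\end{proof}

\subsection{Proof of Proposition \ref{p:growth}}

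\textit{Step 1. Geometry of $\cE_\delta$.} Let $\delta$ be small and $\nu\in\cE_\delta$. The \emph{left cluster} consists of the traits in $[x^-,x^-+\delta R]$, and the \emph{right cluster} is defined symmetrically. If $D>\delta R$, then \eqref{resolved} and $z\in[x^-,x^+]$ give $(1-k)R\le D+\delta R$. Thus
\begin{equation}\label{gap}
D\le\delta R\qquad\text{or}\qquad D\ge(1-k)R/2 .
\end{equation}
Suppose that $x^+\ge-\delta R$ and that $R$ is small. We claim that
\begin{equation}\label{stable}
\text{the left cluster has mass at least $k/3$, and $\partial_yf\le-\kappa R$ on $[x^-,x^-+\delta R]$.}
\end{equation}
If $D\le\delta R$, all traits lie in $[(1-\delta)R,R]$, and the claim follows from \eqref{taylor2} and $a<c$. Otherwise \eqref{taylor2} and \eqref{resolved} give $\partial_yf\le-aD/2+C\delta R+CR^2$ on this interval. The mass $p$ of the left cluster satisfies
\[
pD+\delta R\ge x^+-z\ge(1-k)x^++kD/2-\delta R .
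\]
We conclude by \eqref{gap}. On $\cB_\delta$ we have $D\ge(1-\delta)R$, and \eqref{stable} applies to both clusters. So these states are $\delta$-branched.

\step{Step 2. The process enters and stays in $\cE_{\delta'}$.} Let $\delta'=\delta/10$, and let $\delta_1\le\delta'$ be given by Lemma \ref{l:resolve}(2) for $\delta'$. Apply Lemma \ref{l:resolve}(1) with tolerance $\delta_1/4$. At the time it provides, either the state is in $\cE_{\delta_1}$, or the radius has been divided by $4$, in which case we start again. Typically, within a time $K^2$ during which $R_t\le2R_0$, either $\zeta$ occurs or $\cE_{\delta_1}$ is reached. In the first case (1) and (2) hold. In the second case, call $t_0$ the entrance time; it is $0$ if $\nu_0\in\cE_{\delta_1}$.

From a state of $\cE_{\delta_1}$, apply part (2) of the lemma, and part (1) with tolerance $k\delta_1/3$. Typically the process is back in $\cE_{\delta_1}$ at some time in $[\tau/2,\tau]$, and has not left $\cE_{\delta'}$ meanwhile. Since $\tau\ge2$, iterating shows that typically $\nu_t\in\cE_{\delta'}$ for $t_0\le t\le\zeta\wedge K^5$.

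\step{Step 3. Motion of the left cluster.} Start at a stopping time $s$ at which $\nu_s\in\cE_{\delta'}$ and $x^+_s\ge-\delta R_s$. Run the process until one of these two conditions fails or $\zeta$ occurs. Let $\cC_t$ be the set of descendants of the left cluster at time $s$.

Before we stop, $\cC_t$ is the left cluster of $\nu_t$. Indeed, one jump cannot empty this cluster, by \eqref{stable}. By \eqref{resolved}, one jump changes $R$ by at most a bounded factor, as in the end of the proof of Lemma \ref{l:resolve}. So a mutation, of size $O(\sigma_K)$, cannot bridge the gap in \eqref{gap}.

Let $\varphi(y)=y-y^2$, whose derivative is at least $1/2$ on $[-2\eta,2\eta]$. Let $Y_t$ be the mean of $\varphi$ over $\cC_t$. Denote by $n$ the size of $\cC_t$ and by $V^-$ its trait variance. Mutations give $Y$ the drift $-v$. Arrows from outside into $\cC_t$ remove a uniformly chosen member, and give no drift. The remaining arrows give the drift
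\[
\Big(\frac nK+\frac{K-n}K\,\frac n{n+1}\Big)\Cov_{\cC_t}(f,\varphi)\le-\kappa rV^-,
\]
by \eqref{stable}. The jumps of $Y$ are $O(R/K)$, and the sum of their squares weighted by their rates is at most $C(V^-+v)/K$. Hence $\exp(\xi(Y_t+vt/2))$ is a supermartingale for $\xi=\kappa'Kr$ with $\kappa'$ small. Typically, up to and including the time at which we stop,
\[
Y_t\le Y_s+\delta'r/2-v(t-s)/2 .
\]
As $\varphi(x_t^-)\le Y_t$ and $Y_s\le\varphi(x_s^-+\delta'R_s)$, this implies
\begin{equation}\label{edge}
x_t^-\le x_s^-+2\delta'R_s\qquad\text{and}\qquad t-s\le1/v\le K^4 .
\end{equation}
The symmetric statement holds for the right cluster.

\step{Step 4. Conclusion.} Let $s$ be the first time after $t_0$ at which $x^-\le\delta R/2$ and $x^+\ge-\delta R/2$. Before $s$, all traits have the same sign, say positive. By \eqref{edge} from time $t_0$, this phase lasts at most $K^4$. During it, $\delta R_t/2<x_t^-\le4R_0$, so $R_t<\Lambda R_0$.

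From time $s$, apply \eqref{edge} to both clusters. It gives
\[
x_t^-\le0.7\,\delta R_s,\qquad x_t^+\ge-0.7\,\delta R_s,\qquad R_t\ge(1-2\delta')R_s .
\]
So the conditions $x^-\le\delta R$ and $x^+\ge-\delta R$ do not fail before $\zeta$. Hence $\nu_t\in\cB_\delta$ on $[s,\zeta]$, and $\zeta-s\le K^4$. This proves (1) and (2). In the situation of (3) we have $s=0$ and $R_t>r$ throughout, so the exit is through $\eta$.\qed

\section{End of the proof of Theorem \ref{main}}\label{s:end}

We use the original units. We may assume that $\delta$ is small. Let $\delta_1$ and $\Lambda$ be given by Proposition \ref{p:growth}, let $\eta\le\Lambda^{-1/2}$, and write $T=T_\eta$. In Sections \ref{ss:time} and \ref{ss:exp} we are in case (1).

\subsection{Time and state of exit}\label{ss:time}

\textit{Lower bound.} Let $\beta\in(0,I)$. Apply Proposition \ref{p:lower} with $I'=I-\beta$, $D_0$ large and $\rho\le\eta/2$. The population cannot leave $[-\eta,\eta]$ before it leaves $\cO$. Since $\log K\ll1/\e\ll K$, we get $\P(T\le e^{(I-2\beta)/\e})\to0$.

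\step{Upper bound.} Take $L=(\log K)^2$ and $r=L^{2/3}K^{-1/2}$. This scale is admissible because $\sigma_K\le C\e/\sqrt K$. Start from any state with $R\le\eta$. By Proposition \ref{p:growth}(1), with probability $1-o(1)$ we have $R<r$ or $R>\eta$ within a time $K^5$.

From $R<r$, Proposition \ref{p:create} leads within a time $K^4$ to a state of $\cB_{\delta_1}$ with $R\ge2r$, with probability at least $e^{-(I+\beta)/\e}$. From there, by Proposition \ref{p:growth}(1) and (3), $R$ exceeds $\eta$ within a time $K^5$ with probability $1-o(1)$.

Each period of length $3K^5$ thus brings the exit with conditional probability at least $\frac12e^{-(I+\beta)/\e}$. Together with the lower bound, this shows that
\begin{equation}\label{logT}
\e\log T\longrightarrow I\qquad\text{in probability.}
\end{equation}

\step{State at the exit.} Now apply Proposition \ref{p:growth} with $r'=\eta/(2\Lambda)$ and $L'=\Lambda^{-1}\min(Kr'^2,r'/\sigma_K)$. Note that $L'\gg1/\e$. The radius increases only at mutations. So the mean number of its jumps from below $r'$ to above $r'$, before time $t$, is at most $Kt$. Each of them ends in $[r',2r']$. The exit occurs during the excursion that follows one of these jumps. By Proposition \ref{p:growth}(2),
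\[
\P(T\le t,\ \nu_T\notin\cB_\delta)\le Kt\,e^{-\kappa L'} .
\]
With $t=e^{(I+1)/\e}$ and \eqref{logT}, we find that $\nu_T$ is $\delta$-branched with probability tending to $1$.

\subsection{Exponential law}\label{ss:exp}

Take again $L=(\log K)^2$ and $r=L^{2/3}K^{-1/2}$. We couple a copy of the process started at $\delta_0$ with a copy started at any $\nu$ of radius at most $\eta$. We proceed in rounds, each copy having its own clock. In a round, each copy first runs until $R<r$ or $R>\eta$, for a time at most $K^5$. If both then have $R<r$, we use the maximal coupling given by Proposition \ref{p:mix}. If they reach the same state, they evolve together from then on.

In each round, the copies meet or one of them exits with conditional probability at least $\frac12e^{-L^8}$. This happens within $e^{L^9}$ rounds with probability $1-o(1)$. These rounds take a time at most $b=2K^5e^{L^9}=e^{o(1/\e)}$ on either clock.

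Let $G(t)=\P_{\delta_0}(T>t)$. By \eqref{logT}, $G(b)\to1$. If the copies meet before exiting, their exit times differ by at most $b$. So, uniformly in $\nu$ and $t$,
\begin{equation}\label{couple}
\P_\nu(T>t+b)\le G(t)+o(1),\qquad G(t+b)\le\P_\nu(T>t)+\P_\nu(T\le b)+o(1).
\end{equation}
The \textsc{Markov} property at time $s$ turns this into
\[
G(s+t+b)\le G(s)G(t)+o(1),\qquad G(s)G(t+b)\le G(s+t)+G(s)-G(s+b)+o(1).
\]

Since $T$ is a jump time, $G$ is continuous. Choose $t_K$ with $G(t_K)=e^{-1}$. By \eqref{logT}, $\e\log t_K\to I$, so $b/t_K\to0$. Let $\bar G$ be a right-continuous subsequential limit of $G(t_K\,\cdot)$. The last display gives $\bar G(s+t)=\bar G(s)\bar G(t)$ at points of continuity, hence for all $s,t>0$. Moreover $\bar G(1-)\ge e^{-1}\ge\bar G(1)$. Therefore $\bar G(t)=e^{-t}$.

By \eqref{couple}, $\sup_\nu\P_\nu(T>t_K+b)\le1/2$ for $K$ large. So $T/t_K$ has uniformly geometric tails, and $\E(T)/t_K\to1$. This completes the proof of (1).

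\subsection{Very small mutations}

Assume now $K\e\to0$. We use the units of Section \ref{s:lower}, with $D_0=1$, $I'=I(1)/2$ and $\rho=2\eta$. We take $\eta_0$ small enough for Proposition \ref{p:lower} to apply. Let $\xi=\sqrt K$.

On $\cO$ we have $|\partial_yf|\le C\rho\sqrt K$ on $[x^-,x^+]$. The arrows therefore multiply $e^{\xi z}$ by a rate of at least
\[
\xi\Cov_\nu(f,\mathrm{id})+\tfrac12\xi^2V\ge KV\big(\tfrac12-C\rho\big)\ge0 .
\]
By the symmetry of $m$, the mutations add at least $\xi^2\e^2/(2K)=\e^2/2$ to this rate. Since $|\xi z|\le\rho K$ on $\cO$, \textsc{Dynkin}'s formula gives $\E(\zeta)\le2\e^{-2}e^{3\rho K}$.

Apply the first bound of Proposition \ref{p:lower} with $t=\e^{-2}e^{4\rho K}$. As $1/\e\gg K$, we obtain $\P(D_\zeta>1)\to0$. So, with probability tending to $1$, the process leaves $\cO$ through its mean. In the original units the mean then exceeds $2\eta$ in absolute value, so $T$ has already occurred, and the diameter was at most $K^{-1/2}$ up to time $T$. This proves (2).\qed

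\end{document}
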